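\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\mhalf}{m_{1/2}}
\newcommand{\MSb}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\DRb}{\ensuremath{\overline{\mathrm{DR}}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hy}{\mathcal{Y}}
\begin{document}
\title{Measuring Gaugino Unification without the Squarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Bottom-up tests of gaugino mass unification need the sfermion
masses as input, because heavy sfermions break the invariance of
$M_a/g_a^2$. We show how to remove this input. If $h_a$ are the gaugino
couplings of one light slepton doublet, the ratio $M_2h_1^2/(M_1h_2^2)$ is
unchanged by one-loop running and one-loop thresholds, for any hierarchy of
the other sfermions. From its two-loop evolution we obtain a unification
sum rule which is free of the squark masses, up to a small bounded
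trilinear term. We also reconstruct the unified mass and the unification
scale, with their errors.}
\maketitle

\section{Introduction}
\label{sec:intro}

A discovery of supersymmetry would allow us to follow a perturbative theory
over thirteen orders of magnitude in energy. The gauge couplings $g_a$ of
the minimal supersymmetric model (MSSM) meet near $10^{16}$~GeV, and simple
grand unified theories predict the same for the gaugino masses $M_a$. This
prediction can be tested by evolving the measured parameters
upwards~\cite{BPZ,Allanach,Bechtle}.

Adam et al.~\cite{Adam} carried out this program with a full propagation of
errors for the benchmark point SPS1a. They found
$\mhalf=251.9\pm5.9$~GeV and $\log_{10}(Q_U/\mathrm{GeV})=16.23\pm0.29$
for the LHC. With a linear collider (ILC) the errors shrink to $1.8$~GeV
and $0.05$. Scenarios with light higgsinos have been studied more
recently~\cite{Baer}. A second approach uses renormalization group
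invariants, of which $M_a/g_a^2$ is the simplest. They are known at one
loop~\cite{KMY,Demir,Carena,Hetzel}, and in part at two
loops~\cite{Beenakker} and to all orders~\cite{HS,RS}.

These invariants belong to the MSSM equations, which hold only above the
heaviest sfermion. Below that scale $M_a/g_a^2$ runs~\cite{Kribs,BoxTata}.
At SPS1a this is harmless, since the squarks are light and mostly measured.
The LHC has since excluded such spectra, and a future collider may well
find gauginos and sleptons but no squark. As we will see, each factor $e$
in a common squark mass then moves the reconstructed $\mhalf$ by $2.8\%$,
four times the best error of Ref.~\cite{Adam}. Effective theories resum
these logarithms~\cite{BoxTata,Chankowski,GR,Tamarit}, but they take the
heavy masses as input.

Heavy sfermions also separate the gaugino couplings $h_a$ from the gauge
couplings. These superoblique corrections have been proposed as a probe of
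the heavy scale~\cite{CFP,KRS,KNPY}. At first order the shifts of $M_a$ and
$h_a^2$ both come from the gaugino wave function, so a cancellation at that
order is implicit in Refs.~\cite{Kribs,CFP,KNPY}. Beyond first order
$M_a/h_a^2$ is not constant. We show that the ratio
\begin{equation}
r=\frac{M_2\,h_1^2}{M_1\,h_2^2}\;,
\label{eq:r}
\end{equation}
with both couplings taken from the same slepton doublet, is free of leading
logarithms to all orders. This holds for any masses and any ordering of the
other sfermions. We then compute the two-loop logarithm in $r$ and express
its squark part through observables. The result is the sum rule of
Eq.~\ref{eq:main}. To our knowledge the invariance of $r$, its two-loop
equation and the sum rule are new.

This extends the gaugino measurement of Ref.~\cite{Adam} to spectra whose
squark masses are unknown. It does not reduce the errors for a fully
measured spectrum, and it does not determine $m_0$ or $A_0$. All results
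are analytic.

The evolution of $r$ is derived in Section~\ref{sec:theo}, and the required
measurements are described in Section~\ref{sec:data}. In
Section~\ref{sec:low} we recover the MSSM parameters at the electroweak
scale. Section~\ref{sec:high} contains the sum rule and the determination
of the unified parameters.

\section{Theoretical aspects}
\label{sec:theo}

We consider the MSSM with the gauginos, the higgsinos and both Higgs
doublets near a low scale $Q_0$. The trilinear terms are also of order
$Q_0$, and the $M_a$ are real and positive. Any set of sfermion multiplets
may be heavy, with masses $m_j\gg Q_0$. Each is integrated out at its own
mass. We call a multiplet \emph{active} at a given scale if its scalar is
still present. Corrections of order $Q_0^2/m_j^2$ are dropped.

The dimensionless couplings and the heavy masses respect an $R$ symmetry
with charges $1$, $2/3$ and $-1/3$ for gauginos $\lambda$, scalars $\phi$
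and matter fermions $\psi$. The only Yukawa couplings in any of the
effective theories are therefore of the form $\phi\psi\psi$ and
\begin{equation}
-\mathcal L=\sqrt2\,h_{aj}\,\phi_j^\dagger T^A\psi_j\lambda^A+\mathrm{h.c.}
\end{equation}
Here the generator $T^A$ belongs to the gauge factor $a$.

A \emph{probe} is a light multiplet $i$ whose superpotential couplings and
flavor mixing can be neglected. It carries its own conserved particle
number. Our main example is the left-handed selectron doublet, but this
section applies to any probe.

Let $I_a(j)$ be the total Dynkin index of multiplet $j$, $C_a(j)$ its
Casimir invariant and $G_a=(0,2,3)$ the adjoint Casimir invariant. We use
$g_1=\sqrt{5/3}\,g_Y$, $t=\ln(Q/Q_0)$ and
\begin{equation}
x_a=\frac{g_a^2}{16\pi^2},\qquad
\eta_{aj}=\frac{h_{aj}^2}{16\pi^2},\qquad
z_f=\frac{y_f^2}{16\pi^2}
\end{equation}
for $f=t,b,\tau$. For the probe we drop the index $i$ and define
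\begin{equation}
\rho_a=\frac{M_a}{\eta_a},\qquad X=\sum_bC_b(i)\,x_b ,
\end{equation}
so that $r=\rho_2/\rho_1$. The heavy masses enter through
\begin{equation}
l_j=\ln\frac{m_j}{Q_0},\qquad L_a=\sum_{j\ \mathrm{heavy}}I_a(j)\,l_j .
\end{equation}
In counting orders, $x$ stands for any squared coupling over $16\pi^2$ and
$l$ for any $l_j$. The product $x\ln(Q_U/Q_0)$ counts as order one.
Parameters are in the \MSb\ scheme unless stated otherwise.

\subsection{Renormalization group evolution at one loop}
\label{sec:one}

For real scalars $\varphi_p$ and Weyl fermions with
$-\mathcal L=\frac12\psi(m_f+Y^p\varphi_p)\psi+\mathrm{h.c.}$, the general
one-loop equation is~\cite{MachacekVaughn,LWX,Schienbein}
\begin{multline}
16\pi^2\frac{dY^p}{dt}=
\tfrac12\left(Y^qY^{\dagger q}Y^p+Y^pY^{\dagger q}Y^q\right)
+2Y^qY^{\dagger p}Y^q\\
+Y^q\,\mathrm{Re}\,\Tr(Y^{\dagger p}Y^q)-3g^2\{C_2(F),Y^p\} .
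\label{eq:general}
\end{multline}
The equation for $m_f$ follows by replacing $Y^p$ with $m_f$ and dropping
the trace term. In complex notation, a sum over $q$ joins a vertex
containing $\phi$ to a vertex containing $\phi^\dagger$.

Every entry of $Y$ with a gaugino leg multiplies some $\phi^\dagger$. The
same is true for every entry with a probe fermion leg. Two such vertices
cannot be joined. Hence
\begin{equation}
\left(Y^q\cdots Y^q\right)_{\lambda\lambda}
=\left(Y^q\cdots Y^q\right)_{\lambda\psi_i}=0 ,
\label{eq:zero}
\end{equation}
whatever stands between the two matrices.

The term $2Y^qY^{\dagger p}Y^q$ therefore contributes neither to $h_a$ nor
to $M_a$. Each remaining term belongs to one external leg. The gaugino leg
gives
\begin{equation}
\gamma_a=\sum_{j\ \mathrm{active}}I_a(j)\,\eta_{aj}-3G_ax_a .
\end{equation}
The probe fermion gives $\sum_bC_b(i)(\eta_b-3x_b)$, and the probe scalar
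gives $2\sum_bC_b(i)\eta_b$. Thus
\begin{align}
\frac{d\ln M_a}{dt}&=2\gamma_a ,\nonumber\\
\frac{d\ln h_a}{dt}&=\gamma_a+3\sum_bC_b(i)(\eta_b-x_b) .
\label{eq:Mh}
\end{align}
When all scalars are active, the second equation is that of
Ref.~\cite{MV1}. The gaugino leg cancels in $\rho_a$, which leaves
\begin{equation}
\frac{d\ln\rho_a}{dt}=-6\sum_bC_b(i)(\eta_b-x_b) .
\label{eq:rho1}
\end{equation}

The right-hand side of Eq.~\ref{eq:rho1} does not vanish, but it does not
depend on $a$. For any two gauge factors under which the probe is charged
we obtain
\begin{equation}
\frac{d}{dt}\,\frac{\rho_a}{\rho_b}=0 .
\label{eq:inv}
\end{equation}
We have not expanded in $h-g$, so this is an exact first integral of the
one-loop equations in every effective theory. Flavor mixing among the other
sfermions only changes $\gamma_a$ and drops out. A slepton doublet gives
the invariant $r$. A light first-generation squark would give a similar
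invariant for the gluino.

\subsection{Sfermion thresholds and scheme dependence}
\label{sec:match}

Consider the one-loop matching at the threshold of a scalar $j$. The probe
fermion couples only to $\lambda\phi_i$ or to a gauge boson, and the probe
scalar has no trilinear coupling. The heavy scalar therefore appears
neither in the vertex correction to $h_a$ nor in the self-energy of
$\psi_i$. It enters the self-energy of $\phi_i$ only through a quartic
coupling, which gives no wave-function factor.

What remains is the gaugino self-energy. The $R$ symmetry forbids a mass
term in it, and the kinetic term is multiplied by (cf.\
Refs.~\cite{KNPY,MV1})
\begin{align}
Z_a&=1-2I_a(j)\,\eta_{aj}\int_0^1 ds\;s\,\ln\frac{s\,m_j^2}{Q^2}\nonumber\\
&=1-2I_a(j)\,\eta_{aj}\left(\ln\frac{m_j}{Q}-\frac14\right).
\label{eq:Z}
\end{align}
Canonical normalization sends $M_a\to M_a/Z_a$ and $\eta_a\to\eta_a/Z_a$.
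Hence $\rho_a$ is continuous, including the finite terms.

The one-loop conversion from the \DRb\ scheme is~\cite{MV1}
\begin{align}
x_a&=x_a^{\DRb}\left(1-\tfrac13G_ax_a\right),\nonumber\\
\eta_a&=x_a^{\DRb}\left(1+G_ax_a-X\right),\nonumber\\
M_a&=M_a^{\DRb}\left(1+G_ax_a\right).
\label{eq:scheme}
\end{align}
It multiplies every $\rho_a$ by the same factor $1+X$. The ratios
$\rho_a/\rho_b$ are thus also the same in both schemes.

\subsection{Renormalization group evolution at two loops}
\label{sec:two}

We start from the general two-loop equations for $Y^p$ and $m_f$, in the
form of Eqs.~(5.12) and (5.45) of Ref.~\cite{Schienbein}. Their terms fall
into three classes.

The first class consists of leg terms. They have the form
$\Gamma^TY^p+Y^p\Gamma+\gamma^{pq}Y^q$ and $\Gamma^Tm_f+m_f\Gamma$, with
the same matrix $\Gamma$ in both equations. As before, the gaugino leg
cancels in $\rho_a$ and the probe legs do not depend on $a$.

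In the second class the first and last Yukawa matrices are joined by a
scalar line. These terms vanish by Eq.~\ref{eq:zero}.

The third class contains only four terms of $(16\pi^2)^2dY^p/dt$:
\begin{align}
W_1&=2\,Y^sY^{\dagger q}Y^pY^{\dagger s}Y^q ,\nonumber\\
W_2&=-2\,\lambda_{pqsv}\,Y^qY^{\dagger s}Y^v ,\nonumber\\
W_3&=6g^2\left(Y^q\tau^CY^{\dagger q}Y^p\tau^C
+\tau^{C*}Y^pY^{\dagger q}\tau^{C*}Y^q\right),\nonumber\\
W_4&=6g^4\,C_2^{pq}(S)\,\{C_2(F),Y^q\} .
\end{align}
Here $\tau^C$ are the fermion generators and $\lambda_{pqsv}$ is the fourth
derivative of the scalar potential. For the mass, $Y^p$ is replaced by
$m_f$, the quartic coupling by the cubic one, and $W_4$ is absent.

In these four terms we give all couplings their supersymmetric values. The
resulting error in $d\ln\rho_a/dt$ is of order $x^3l$. Let $x_B$ be the
coupling of the factor that contains $T^B$, let $T^A$ belong to factor $a$,
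and put $P_a=G_ax_a$. With sums over repeated generator indices,
\begin{align}
x_BT^BT^AT^B&=\left(X-\tfrac12P_a\right)T^A ,\nonumber\\
f^{ABC}T^BT^C&=\tfrac i2G_aT^A ,\nonumber\\
\Tr_j(T^AT^BT^C)&=d_j^{ABC}+\tfrac i2I_a(j)f^{ABC} .
\label{eq:ident}
\end{align}
Generators outside a trace act on the probe, and $d_j^{ABC}$ is totally
symmetric. In the rest of this subsection $\sum_j$ runs over the active
multiplets. We define $S_a=\sum_jI_a(j)$ and
\begin{align}
D_aT^A&=\sum_jx_Bx_C\,d_j^{ABC}\,T^BT^C ,\nonumber\\
E_aT^A&=\sum_jx_Bx_C\,\Tr_j(T^AT^BT^C)\,T^CT^B .
\label{eq:DE}
\end{align}
By Eq.~\ref{eq:ident}, $E_a=D_a+\frac14P_ax_aS_a$.

We first compute the contributions to $T^A\,d\ln h_a/dt$. The symbol
$\doteq$ denotes equality up to terms that are the same for all $a$.

In $W_1$ the conserved probe number forces all five vertices to be gaugino
couplings of the probe. Commuting the last two generators gives
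\begin{equation}
8\,x_Bx_C\,T^BT^CT^AT^BT^C\doteq\left(-8P_aX+4P_a^2\right)T^A .
\label{eq:V1}
\end{equation}

In $W_2$ the fermion line runs through $\lambda^A$, $\psi_j$, $\lambda^B$
and $\psi_i$. The probe enters the quartic potential only through
$\frac12g_C^2(\sum_j\phi_j^\dagger T^C\phi_j)^2$. This gives a direct term
for every $j$ and an exchange term for $j=i$:
\begin{multline}
-4E_aT^A-4\,x_Bx_C\,T^CT^AT^BT^CT^B\\
\doteq\left(-4E_a+2P_aX-P_a^2\right)T^A .
\end{multline}

In the first part of $W_3$ the two generators act on $\psi_j$ and $\psi_i$.
In the second part both act on gauginos, where
$(\tau^C)_{AB}=-if^{CAB}$. The result is
\begin{multline}
12E_aT^A-12\,x_a^2f^{CAB}f^{CDE}\,T^BT^DT^E\\
=\left(12E_a+3P_a^2\right)T^A .
\end{multline}

Finally, $W_4$ gives $6X(X+P_a)\doteq6P_aX$. The terms $P_aX$ cancel in the
sum, and the third class contributes
\begin{equation}
\frac{d\ln h_a}{dt}\bigg|_W\doteq8E_a+6P_a^2 .
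\label{eq:Vsum}
\end{equation}

We now turn to $dM_a/dt$. In $W_1$ all four vertices are gaugino couplings
of one multiplet $j$, and the inserted mass is a gaugino mass. The group
factor is $\Tr_j(T^AT^BT^{A'}T^B)$, which gives
\begin{equation}
8x_a\sum_{j,b}I_a(j)C_b(j)\,x_bM_b-4P_ax_aS_aM_a .
\end{equation}
In $W_3$ the trace in Eq.~\ref{eq:ident} is contracted with an adjoint
generator, so only its antisymmetric part survives. Each of the two parts
gives $6P_ax_aS_aM_a$.

In $W_2$ both outer vertices are gaugino couplings, so the middle one must
come from the superpotential. This is the trilinear term of the MSSM,
$2x_a\sum_fc_a^fz_fA_f$, with $c_1=(26,14,18)/5$ and
$c_2=(6,6,2)$~\cite{MV1}. It is present only while all three scalars of the
coupling $f$ are active.

Dividing by $M_a$ and subtracting twice Eq.~\ref{eq:Vsum}, we arrive at
\begin{multline}
\frac{d\ln\rho_a}{dt}\doteq
\frac{2x_a}{M_a}\bigg[4\sum_{j,b}I_a(j)C_b(j)\,x_bM_b
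+\sum_fc_a^fz_fA_f\bigg]\\
+4G_ax_a^2\,(S_a-3G_a)-16D_a .
\label{eq:rho2}
\end{multline}
This holds for any probe and any set of active scalars.

The full MSSM provides a check. There $D_a=0$ by anomaly cancellation, and
Eq.~\ref{eq:rho2} reproduces the known \DRb\ equation~\cite{MV1,Yamada}
\begin{align}
\frac{d}{dt}\frac{M_a}{x_a}&=2\sum_bB_{ab}\,x_bM_b+2\sum_fc_a^fz_fA_f ,
\nonumber\\
B_{ab}&=4\sum_jI_a(j)C_b(j)+2\delta_{ab}G_a(S_a-3G_a) .
\label{eq:mssm}
\end{align}
The agreement also tests the coefficient of $D_a$, since $D_a$ enters only
through $E_a$.

\section{Collider observables}
\label{sec:data}

From here on the probe is the selectron doublet. The inputs are the gauge
couplings, the gaugino masses and the couplings $h_1$ and $h_2$, all at
$Q_0$. They are parameters of the lowest effective theory, so they can be
extracted without reference to the heavy masses. In such a fit the gaugino
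couplings of the Higgs doublets, which set the neutralino mixing, are
independent parameters.

Gaugino couplings can be measured in selectron pair
production~\cite{Freitas}, and their ratios also in branching
fractions~\cite{CFP}. For unmixed gauginos the tree-level width of a probe
of mass $m$ into the gauginos of factor $a$ is proportional to
$C_a(i)h_a^2(m^2-M_a^2)^2$. With $C_2(i)/C_1(i)=5$ this gives
\begin{equation}
r\simeq5\,\frac{M_2}{M_1}\,
\frac{\Gamma_{\tilde B}}{\Gamma_{\tilde W}}
\left(\frac{m^2-M_2^2}{m^2-M_1^2}\right)^2 .
\end{equation}

For numerical illustrations we take typical couplings at $Q_0=1$~TeV,
\begin{equation}
(x_1,x_2,x_3)=(1.40,\ 2.66,\ 7.4)\cdot10^{-3} .
\label{eq:num}
\end{equation}
We borrow the errors from studies of SPS1a and treat them as uncorrelated.
They are $0.7\%$ for $M_1$ and $0.8\%$ for $M_2$~\cite{Adam}, and $0.2\%$
for $h_1$ and $0.7\%$ for $h_2$~\cite{Freitas}. They amount to an error of
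$1.8\%$ on $r$.

These errors are only indicative for a heavier spectrum. Moreover, the
figure for $h_1$ assumes a common coupling for both selectrons. At one loop
the two couplings differ only by the known term $X$ in
Eq.~\ref{eq:scheme}, which is sufficient for Sections~\ref{sec:low} and
\ref{sec:unif}. The sum rule at full accuracy needs $h_1$ of the doublet
itself.

\section{Parameter determination at the electroweak scale}
\label{sec:low}

Let $\hat x_a$ and $\hat M_a$ be the \DRb\ parameters obtained by running
the MSSM equations from above all thresholds down to $Q_0$. These are the
quantities evolved in Ref.~\cite{Adam}.

A complex scalar contributes $I_a(j)/3$ to the one-loop coefficient of the
gauge coupling. Together with Eqs.~\ref{eq:Z} and \ref{eq:scheme} this
gives, at one loop,
\begin{align}
\frac1{x_a}&=\frac1{\hat x_a}-\frac23L_a+\frac{G_a}3 ,\nonumber\\
\frac1{\eta_a}&=\frac1{\hat x_a}-2L_a+\frac{K_a}2-G_a+\frac X{x_a} ,
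\nonumber\\
\rho_a&=(1+X)\,\frac{\hat M_a}{\hat x_a} .
\label{eq:low}
\end{align}
The constant $K_a=\sum_{j\ \mathrm{heavy}}I_a(j)$ depends only on which
multiplets are heavy. Eliminating $L_a$, we find for $a=1,2$
\begin{align}
\frac1{\hat x_a}&=\frac3{2x_a}-\frac1{2\eta_a}
+\frac{K_a}4-G_a+\frac X{2x_a} ,\nonumber\\
\hat M_a&=(1-X)\,\rho_a\,\hat x_a .
\label{eq:hat}
\end{align}
These relations contain the complete one-loop thresholds of all heavy
squarks and sleptons, but none of their masses.

Unlike $r$, they receive corrections of relative order $x^2l^2$. We can
compute the gauge part of these by iterating Eq.~\ref{eq:Mh}. At first
order
\begin{equation}
\eta_a-x_a=\frac43x_a^2\sum_{j\ \mathrm{heavy}}I_a(j)\max(l_j-t,0) .
\end{equation}
The integral of this over $t>0$ is $\frac23x_a^2N_a$, where
$N_a=\sum_{j\ \mathrm{heavy}}I_a(j)l_j^2$. Without superpotential couplings
we have $\eta_{aj}/\eta_a=1+\mathcal O(x^2l^2)$ by Eq.~\ref{eq:rho1}. The
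corrections to Eq.~\ref{eq:low} are then
\begin{align}
\delta\ln\rho_a&=4\sum_bC_b(i)\,x_b^2N_b ,\nonumber\\
\delta\ln\eta_a&=-4G_ax_a^2N_a-\delta\ln\rho_a .
\label{eq:double}
\end{align}
For all squarks at $100\,Q_0$ we get $\delta\ln\rho_a=0.21\%$ and
$\delta\ln\eta_2=-0.75\%$.

\section{Evolution to the high scale}
\label{sec:high}

\subsection{A sum rule for unification}
\label{sec:rule}

\begin{table*}
\begin{center}
\begin{tabular}{lcccrr}
\hline\noalign{\smallskip}
multiplet & $\hy_j$ & $(I_1,I_2,I_3)$ & $\kappa_j$
& $10^3\,\kappa_j$ & $10^3\,\sigma_j$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\tilde q_L$ & $\frac16$ & $(\frac1{10},\frac32,1)$ &
$\frac{224}{15}x_3^2+\frac{72}5x_2^2+\frac{12}5x_1x_2+\frac8{75}x_1^2$
& $0.93$ & $5.1$\\[3pt]
$\tilde u_R^*$ & $-\frac23$ & $(\frac45,0,\frac12)$ &
$-\frac{128}{15}x_3^2+\frac{64}{75}x_1^2$ & $-0.47$ & $-1.5$\\[3pt]
$\tilde d_R^*$ & $\frac13$ & $(\frac15,0,\frac12)$ &
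$-\frac{32}{15}x_3^2-\frac{32}{75}x_1^2$ & $-0.12$ & $-0.4$\\[3pt]
$\tilde\ell_L$ & $-\frac12$ & $(\frac3{10},\frac12,0)$ &
$\frac{56}5x_2^2-\frac{12}5x_1x_2+\frac{24}{25}x_1^2$
& $0.07$ & $1.2$\\[3pt]
$\tilde\ell_R^*$ & $1$ & $(\frac35,0,0)$ &
$-\frac{144}{25}x_1^2$ & $-0.01$ & $-1.1$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}
\caption{Effect of one heavy multiplet per unit of $l_j$. The two-loop
coefficient $\kappa_j$ refers to $\ln r$. The one-loop coefficient
$\sigma_j=\frac43(x_2I_2-x_1I_1)$ refers to the usual ratio
$\ln[M_2g_1^2/(M_1g_2^2)]$. The numbers use Eq.~\ref{eq:num}.}
\label{tab:kappa}
\end{table*}

The hypothesis to be tested is that at a scale $Q_U$ above all sfermions
the \DRb\ parameters satisfy
\begin{equation}
x_1=x_2=x_3=x_U,\qquad M_1=M_2=M_3=\mhalf .
\label{eq:U}
\end{equation}
Nothing is assumed about the scalar masses. By Sections~\ref{sec:one} and
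\ref{sec:match}, the leading-logarithmic prediction is
\begin{equation}
\frac{M_2}{M_1}=\frac{h_2^2}{h_1^2}
\label{eq:LL}
\end{equation}
for every spectrum. No term $x^nl^n$ corrects it, for any $n$.

At this accuracy Eq.~\ref{eq:LL} is the only relation among the six
quantities $x_a,\eta_a,M_a$ with $a=1,2$ that holds for all spectra. To see
this, note that $(x_U,Q_U,\mhalf)$ can be traded for
$(\hat x_1,\hat x_2,\mhalf/x_U)$, and that the squark masses vary $L_1$ and
$L_2$ independently. By Eq.~\ref{eq:low} the map from these five parameters
to $(x_1,x_2,\eta_1,\eta_2,\rho_1)$ has rank five for small $xl$. Its image
thus contains an open piece of the hypersurface $r=1$. In particular, no
such relation exists among $M_1$, $M_2$, $g_1$ and $g_2$ alone.

We now include the two-loop running. In Eq.~\ref{eq:rho2} we may set
$M_b/x_b=\mhalf/x_U$. For our probe, a multiplet of hypercharge $\hy_j$
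contributes to Eq.~\ref{eq:DE} the amounts
\begin{align}
D_1^{(j)}&=-\hy_j\left(\tfrac3{10}I_1x_1^2+\tfrac32I_2x_2^2\right),
\nonumber\\
D_2^{(j)}&=-\tfrac35\hy_jI_2\,x_1x_2 .
\end{align}
While it is active, its contribution to $d\ln r/dt$ is therefore
\begin{multline}
\kappa_j=8(I_2-I_1)\sum_bC_b(j)\,x_b^2+8I_2x_2^2\\
+\hy_j\left(\tfrac{48}5I_2x_1x_2-24I_2x_2^2-\tfrac{24}5I_1x_1^2\right),
\end{multline}
where $I_a=I_a(j)$. These coefficients are listed in
Table~\ref{tab:kappa}.

The two Higgs doublets together give
$\frac{52}5x_2^2+\frac{12}{25}x_1^2$, and the pure gauge term is
$-48x_2^2$. Adding three generations, we obtain for the full MSSM
\begin{equation}
-\frac{308}{25}x_1^2+\frac{196}5x_2^2+\frac{64}5x_3^2
=\frac d{dt}\sum_ak_ax_a .
\end{equation}
Here we used $dx_a/dt=2b_ax_a^2$ with $b_a=(33/5,1,-3)$, so that
\begin{equation}
k_a=\left(-\tfrac{14}{15},\ \tfrac{98}5,\ -\tfrac{32}{15}\right).
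\end{equation}

We integrate downwards from $r(Q_U)=1$. The contribution of each heavy
multiplet is missing over an interval of length $l_j$. Hence
\begin{equation}
\ln r=\sum_ak_a(\hat x_a-x_U)+\sum_{j\ \mathrm{heavy}}\kappa_jl_j
+\epsilon_A ,
\label{eq:pre}
\end{equation}
up to terms of order $x^2$ and $x^3l^2$. The trilinear term is
\begin{equation}
\epsilon_A=-\frac{8x_U}{5\mhalf}\int dt\,
\left(z_tA_t+4z_bA_b-2z_\tau A_\tau\right),
\end{equation}
with each part integrated over the range where its scalars are active. It
is small because $c_1^t$ and $c_2^t$ nearly cancel. Suppose that
$y_t^2+4y_b^2+2y_\tau^2\le1$ along the flow, $x_U\le3.3\cdot10^{-3}$ and
$\ln(Q_U/Q_0)\le31$. Then for every spectrum
\begin{equation}
|\epsilon_A|\le1.1\cdot10^{-3}\;\frac{\max_{f,Q}|A_f|}{\mhalf} .
\label{eq:epsA}
\end{equation}

It remains to remove the logarithms from Eq.~\ref{eq:pre}. Let the heavy
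multiplets be squarks, with up to nine independent masses. The three squark
vectors $(I_1,I_2,I_3)$ in Table~\ref{tab:kappa} are linearly independent.
We can therefore solve $\kappa_j=\sum_aw_aI_a(j)$ for all squarks at once:
\begin{align}
w_1&=-\tfrac{32}3x_3^2+\tfrac{32}{15}x_1^2 ,\nonumber\\
w_2&=\tfrac{32}3x_3^2+\tfrac{48}5x_2^2+\tfrac85x_1x_2
+\tfrac{16}{15}x_1^2 ,\nonumber\\
w_3&=-\tfrac{128}{75}x_1^2 .
\label{eq:w}
\end{align}
Thus $\sum_j\kappa_jl_j=\sum_aw_aL_a$.

The sums $L_1$ and $L_2$ follow from Eq.~\ref{eq:low}. For $L_3$ we use the
gluino mass and define $\eta_3=M_3/\rho_2$. By Eqs.~\ref{eq:Z} and
\ref{eq:U} it obeys $1/\eta_3=1/\hat x_3-2L_3$, up to terms without a
logarithm. Such terms affect Eq.~\ref{eq:pre} only at order $x^2$. For all
three factors we may therefore substitute
\begin{gather}
L_a=\frac34\left(\frac1{x_a}-\frac1{\eta_a}\right),\qquad
\frac1{\hat x_a}=\frac3{2x_a}-\frac1{2\eta_a},\nonumber\\
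\frac1{x_U}=\frac1{28}\left(\frac{33}{\hat x_2}-\frac5{\hat x_1}\right).
\label{eq:subs}
\end{gather}
The last relation is the one-loop solution for the gauge couplings.

This gives our main result. For any heavy squark masses, unification
implies
\begin{equation}
\boxed{\;\ln\frac{M_2h_1^2}{M_1h_2^2}
=\sum_{a=1}^3\left[k_a(\hat x_a-x_U)+w_aL_a\right]+\epsilon_A\;}
\label{eq:main}
\end{equation}
Through Eq.~\ref{eq:subs}, the sum contains only the eight observables
$g_{1,2,3}$, $M_{1,2,3}$ and $h_{1,2}$. The term $\epsilon_A$ is bounded by
Eq.~\ref{eq:epsA}. The neglected terms start at order $x^2$ without a heavy
logarithm and at order $x^3l^2$.

For the couplings of Eq.~\ref{eq:num} the terms with $k_a$ add up to about
$-1.7\%$. Squarks at $100\,Q_0$ shift the usual ratio
$M_2g_1^2/(M_1g_2^2)$ by $4.5\%$. The corresponding shift of $r$ is
$\sum_j\kappa_jl_j=0.5\%$, and Eq.~\ref{eq:main} accounts for it.

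If some of the other sleptons are also heavy and unobserved,
Eq.~\ref{eq:LL} is unaffected. Each of them adds
$[\kappa_j-\sum_aw_aI_a(j)]\,l_j$ to Eq.~\ref{eq:main}. This is
$-0.8\cdot10^{-4}\,l_j$ for a doublet and $3.4\cdot10^{-4}\,l_j$ for a
singlet.

\subsection{Unification scale and unified gaugino mass}
\label{sec:unif}

We can also leave the scale free and ask where $M_1$ and $M_2$ meet. The
parameters of Eq.~\ref{eq:hat} are the initial values for this MSSM
evolution. For the error propagation the one-loop solution is sufficient.
With $u_a=1/\hat x_a$ and $\hat\rho_a=\hat M_au_a$ it reads
$M_a(t)=\hat\rho_a/(u_a-2b_at)$. Setting $M_1=M_2$ gives
\begin{equation}
\mhalf=\frac{33\hat\rho_2-5\hat\rho_1}{33u_2-5u_1},\qquad
\ln\frac{Q_U}{Q_0}=\frac{5(ru_1-u_2)}{2(33r-5)} .
\end{equation}

Let $\mu_a$ and $\varepsilon_a$ be relative shifts of $M_a$ and $h_a^2$.
Then $\delta\ln\hat\rho_a=\mu_a-\varepsilon_a$ and
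$\delta\ln u_a\simeq\varepsilon_a/2$. At $r=1$, with Eq.~\ref{eq:num}, we
find
\begin{align}
\delta\ln\mhalf&=1.18\mu_2-0.18\mu_1
-1.88\varepsilon_2+0.38\varepsilon_1 ,\nonumber\\
\delta\log_{10}Q_U&=12.2(\mu_2-\mu_1)
-19.5\varepsilon_2+26.1\varepsilon_1 .
\label{eq:err}
\end{align}
The errors of Section~\ref{sec:data} give $2.8\%$ on $\mhalf$ and $0.32$ on
$\log_{10}Q_U$. This is close to the LHC precision of Ref.~\cite{Adam}, but
it uses no squark mass.

Eq.~\ref{eq:err} also gives the bias of an analysis that wrongly places the
squarks at $Q_0$. Such an analysis in effect sets $h_a=g_a$, which
corresponds to $\varepsilon_a=-\frac43x_aL_a$. Each factor $e$ in a common
squark mass then shifts $\mhalf$ by $2.8\%$ and $\log_{10}Q_U$ by $0.15$.
For squarks at $100\,Q_0$ the bias of $\mhalf$ is $13\%$. With
Eq.~\ref{eq:hat} this bias cancels, and the double logarithms of
Eq.~\ref{eq:double} leave $0.7\%$.

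\subsection{Effect of other threshold corrections}

Thresholds of the unified theory are model dependent~\cite{HMG}. A
splitting of $M_1/g_1^2$ and $M_2/g_2^2$ at $Q_U$ adds directly to
Eq.~\ref{eq:main}, and would be measured by it. Corrections in the strong
sector matter much less. Shifting $M_3$ and $g_3^2$ together by $3\%$ at
$Q_U$, as considered in Ref.~\cite{Adam}, changes the sum rule by
$0.03\,|k_3|\,x_U\simeq2\cdot10^{-4}$.

If the second Higgs doublet is heavy, the light doublet is a mixture of
$H_u$ and $H_d^\dagger$. Then Eq.~\ref{eq:zero} fails for the mass term.
Below $m_A$ the quantities $dM_2/dt$ and $dM_1/dt$ acquire the terms
$2x_2\mu\sin2\beta$ and $\frac65x_1\mu\sin2\beta$, where $\mu$ is the
higgsino mass~\cite{GR}. To first order the magnitude of the shift in
$\ln r$ is
\begin{equation}
\frac45\,x_2\,\frac{|\mu|}{M_2}\,\sin2\beta\;\ln\frac{m_A}{Q_0} .
\end{equation}
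For $|\mu|/M_2=1.8$ and $\tan\beta=10$ the coefficient of the logarithm is
$8\cdot10^{-4}$. Our independence statements therefore cover the sfermion
masses, but not $m_A$.

\section{Conclusions}

Gaugino mass unification can be tested when the squark masses are unknown.
The ratio $M_2h_1^2/(M_1h_2^2)$ is a first integral of the one-loop
equations in every effective theory with decoupled sfermions, and it has no
one-loop sfermion threshold. At leading-logarithmic accuracy it provides
the only spectrum-independent relation among the bino and wino masses, the
electroweak gauge couplings and the gaugino couplings of the probe.

At two loops the heavy masses reappear. For squarks they do so through
three sums which the same measurements determine. This leads to the sum
rule of Eq.~\ref{eq:main}, valid up to a bounded trilinear term and higher
orders. With the errors of existing ILC studies, the unified mass can be
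reconstructed to about $3\%$, while unrecognized squarks near 100~TeV would
bias the standard analysis by $13\%$.

The method needs one light slepton doublet and a measurement of its two
gaugino couplings. A dedicated study of the ratio $h_2/h_1$ for this
doublet would show how closely experiment can approach the accuracy of the
sum rule.

\end{document}
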